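# Cubes and ladders: a short proof that Target Set Reconfiguration is PSPACE-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ohsaka proved that Target Set Reconfiguration is PSPACE-complete on bipartite planar graphs with degrees 3 and 4 and threshold 2, on bipartite cubic graphs and on planar cubic graphs with thresholds 1 and 2, and on split graphs. We give a short, direct proof from constraint logic, in which nodes become cubes and edges become ladders. It yields more: the cubic graphs are bipartite and planar at the same time, and have bounded bandwidth. We also give short proofs of Ohsaka's two algorithmic results, for trees and for maximum degree 2.

## 1. Introduction

Let $H$ be a simple graph with integer thresholds $1\le\tau(v)\le\deg(v)$. Initially the vertices of a set $S$, which we think of as carrying *tokens*, are active. Any other vertex $v$ becomes active, and stays so, once it has $\tau(v)$ active neighbours. If every vertex becomes active, $S$ is a *target set*.

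A *jump* moves one token to a vacant vertex. We write $X\sim Y$ if $X$ can be turned into $Y$ by jumps through target sets. **Target Set Reconfiguration** (TSR) asks whether $X\sim Y$ for two given target sets of equal size.

### Previous results

Ohsaka [1] proved that TSR is PSPACE-complete on each of the following classes:

- bipartite planar graphs with degrees in $\{3,4\}$ and all thresholds 2;
- bipartite cubic graphs with thresholds in $\{1,2\}$;
- planar cubic graphs with thresholds in $\{1,2\}$;
- split graphs.

The same paper gives polynomial-time algorithms for trees and for maximum degree 2. I know of no other proof of this hardness theorem; the follow-up [2] concerns approximation.

The bounded-degree proof in [1] is a chain of reductions. It starts from Minimum Vertex Cover Reconfiguration, whose hardness comes from constraint logic [3]. It makes the graph cubic, replaces each vertex by a gadget due to Uehara, and subdivides all edges. It then either attaches a 13-vertex gadget, verified by enumerating pairs of seeds, or joins two copies of the graph by a further gadget. Each of these five operations needs its own lemma on minimum solutions and reconfigurability. The split case relies on a reduction of Nichterlein et al. [5], and the tree case on Chen's algorithm [6].

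### What is new

**Theorem 1.** *TSR is PSPACE-complete, even when $X$ and $Y$ are minimum target sets, on*

- *(a) bipartite planar cubic graphs with thresholds in $\{1,2\}$;*
- *(b) bipartite planar graphs with degrees in $\{3,4\}$ and all thresholds 2;*
- *(c) split graphs.*

*Parts (a) and (b) remain true for graphs of bounded bandwidth.*

This contains the whole hardness theorem of [1]. Part (a) replaces the two cubic classes by their intersection, and the bandwidth restriction is also new.

The main contribution is the proof. Part (a) takes one construction and two short lemmas, and (b) adds one edge count. Every token is confined to its own constant-size piece of the graph, so jumps translate directly into constraint logic moves. No enumeration is needed. The only hardness result we cite is that of constraint logic, on which [1] also rests.

Section 6 reproves the two algorithmic results, so all five theorems of [1] are covered.

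**Borrowed ideas.** Using one token per constraint logic edge goes back to [3]. The forts of Section 2 are standard: compare Morris's cohesive sets [7]; the name comes from zero forcing. The vertices $a$ and $c$ of our cube act like the one-way gadgets used in [1, 8]. The edge count in Section 4 is a familiar argument in bootstrap percolation. Section 5 encodes a hitting set instance, as [1, 5] do, but with different thresholds. Lemma 6 is close to the work of Křišťan and Svoboda [9] on sliding hitting sets of subtrees.

## 2. Forts and constraint logic

A *fort* is a nonempty vertex set $F$ in which every $v\in F$ has fewer than $\tau(v)$ neighbours outside $F$.

**Fact 2.** *A set is a target set if and only if it meets every fort.*

*Proof.* If $S$ misses a fort, no vertex of that fort can be the first to become active. If $S$ is not a target set, the vertices that never become active form a fort missing $S$. ∎

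An *AND/OR graph* is a cubic multigraph $G$ with red and blue edges. We call its vertices *nodes*. Each edge, including a loop, has two *ends*. Every node is either an OR node, with three blue ends, or an AND node, with one blue end and two red ends.

An *orientation* is a set $O$ containing exactly one end, the head, of each edge. It is *legal* if at every node it contains a blue end or two red ends.

**Theorem** (Hearn and Demaine [3]; bounded bandwidth by van der Zanden [4]). *Given a planar AND/OR graph $G$ and legal orientations $O_1,O_2$, it is PSPACE-complete to decide whether $O_1$ can be turned into $O_2$ by reversing one edge at a time, through legal orientations. This holds even when the bandwidth of $G$ is at most a certain constant.*

Fix such an instance, with a plane drawing of $G$, and let $m=|E(G)|$. All constructions below take polynomial time.

TSR is in PSPACE by Savitch's theorem, since we can guess the jumps one at a time and test each set by running the process. It remains to prove hardness.

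## 3. Cubic graphs: proof of (a)

### Nodes become cubes

For each node $u$ take a cube with outer face $abcd$, inner face $a'b'c'd'$, and edges $aa',bb',cc',dd'$. Let $C_u$ be the set of its eight corners. Subdivide each of $ab$, $bc$, $cd$ twice, and call the three pairs of new vertices *ports* 1, 2, 3. This *node gadget* is bipartite. Fix a proper 2-colouring of it.

```
               port 2
         b-----o----o-----c
         | \            / |
         o  b'--------c'  o
 port 1  |  |         |   |  port 3
         o  a'--------d'  o
         | /            \ |
         a----------------d
```

Draw the gadget in place of $u$. Assign its ports to the three ends at $u$ in cyclic order, with port 3 assigned to a blue end.

### Edges become ladders

Let $e$ be an edge with ends $h,h'$. Thicken $e$ to a band joining the ports of $h$ and $h'$, and draw a ladder in the band. The ladder has two rails $x_0x_1\dots x_\ell$ and $y_0y_1\dots y_\ell$ along the sides of the band, and rungs $x_iy_i$. Its first rung is the port of $h$ and its last rung is the port of $h'$.

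Choose $\ell\in\{3,4\}$ so that the 2-colouring extends along the $x$-rail. It then extends to the whole ladder, because the two vertices of a port have opposite colours.

```
   x0 ---- x1 ---- x2 ---- x3
   |       |  Q_e  |       |        (the case ℓ = 3)
   y0 ---- y1 ---- y2 ---- y3
```

Call $Q_e=\{x_1,y_1,x_2,y_2\}$ the *square* of $e$. Split the ladder through its square into the halves
$$L_h=\{x_i,y_i: i\le1\},\qquad L_{h'}=\{x_i,y_i:i\ge2\},$$
and put $s_h=x_1$ and $s_{h'}=x_2$.

The resulting graph $H$ is simple, cubic, planar and bipartite.

### Thresholds

Give threshold 2 to all square vertices, and to the corners $a,b,c$ at every AND node. Give threshold 1 to all other vertices.

### Correctness

**Lemma 3.** *If $O$ is a legal orientation, then $s(O)=\{s_h:h\in O\}$ is a target set.*

*Proof.* For each $h\in O$, the token on $s_h$ activates the port of $h$ through vertices of threshold 1. The gadget of an OR node is connected, has all thresholds 1, and gets an active port. So it becomes fully active.

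At an AND node, let $B$ consist of port 3 and $d,a',b',c',d'$. This is a connected set of threshold-1 vertices. If the blue end is in $O$, then port 3 becomes active. Otherwise ports 1 and 2 become active, then $b$, then $b'$. In either case all of $B$ becomes active. Each of $a$ and $c$ has two neighbours in $B$, so they become active, followed by ports 1 and 2 and by $b$.

Hence every vertex outside the squares becomes active. Each square vertex now has an active neighbour outside its square, so activity spreads around each square from its token. ∎

Each square vertex has threshold 2 and only one neighbour outside its square. So the squares are $m$ disjoint forts. A target set $S$ of size $m$ is therefore minimum, has exactly one token in each square, and has no other tokens. It thus defines an orientation
$$O(S)=\{h: S\cap L_h\ne\emptyset\}.$$

**Lemma 4.** *If $S$ is a target set of size $m$, then $O(S)$ is legal.*

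*Proof.* Suppose not. Then at some node $u$, the set $O(S)$ contains either no end or just one red end. Let
$$F=C_u\ \cup\bigcup_{h\text{ at }u,\ h\notin O(S)}L_h .$$
This set misses $S$. A vertex of $F$ with a neighbour outside $F$ is either a square vertex or, if $O(S)$ contains a red end at $u$, one of the two corners next to that end's port. Those corners are $a,b$ or $b,c$ at an AND node. Every such vertex has threshold 2 and only one neighbour outside $F$. So $F$ is a fort, contradicting Fact 2. ∎

By Lemma 3, a reversal between legal orientations $O,O'$ gives a jump between the target sets $s(O),s(O')$. Conversely, a jump between target sets $S,S'$ of size $m$ stays inside one square. So the orientations $O(S),O(S')$, which are legal by Lemma 4, differ in at most one edge.

Since $O(s(O_i))=O_i$, we have $s(O_1)\sim s(O_2)$ exactly when $O_1$ can be turned into $O_2$. This proves (a). ∎

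## 4. Threshold 2: proof of (b)

An *anchor* consists of an 8-cycle $z_0z_1\dots z_7$, a vertex $p$ adjacent to $z_1,z_3,z_5,z_7$, and a vertex $q$ adjacent to $z_2,z_4,z_6$. It is bipartite. It is also planar: draw $p$ inside the cycle and $q$ outside.

For each threshold-1 vertex $v$ of $H$, add a new anchor and the edge $vz_0$. Then set every threshold to 2, and call the result $H^+$. The joining edges are bridges, so $H^+$ is bipartite and planar. All its degrees are 3 or 4.

**Lemma 5.** *Tokens on $z_0,p,q$ activate their whole anchor. Every target set of $H^+$ has at least three vertices in each anchor.*

*Proof.* The three tokens activate $z_1,z_2,\dots,z_7$ in this order.

Suppose a target set has at most two vertices in some anchor. Activate vertices one at a time, and let $z$ be the last vertex of that anchor to become active. At least seven other vertices of the anchor carry no token, and each has two edges to vertices that were active before it. This gives 14 distinct edges, none incident with $z$. At least three more edges are incident with $z$. But only $8+4+3+1=16$ edges meet the anchor. ∎

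Let $r$ be the number of anchors, and let $M$ consist of $z_0,p,q$ from each. An active anchor exactly cancels the increase in the threshold of its vertex $v$. So for $S\subseteq V(H)$, the set $S\cup M$ is a target set of $H^+$ if and only if $S$ is a target set of $H$. In particular, if $T$ is a target set of $H^+$, then $T\cap V(H)$ is one of $H$, because $M$ activates the rest of $T$.

The squares are still forts in $H^+$. By Lemma 5, a target set of $H^+$ of size $m+3r$ is therefore minimum, with exactly one token in each square and three in each anchor. A jump between two such sets stays inside one square or one anchor.

Thus $S\mapsto S\cup M$ and $T\mapsto T\cap V(H)$ translate jump sequences in both directions, once repeated sets are dropped. Hence
$$s(O_1)\cup M\sim s(O_2)\cup M\ \text{ in }H^+\iff s(O_1)\sim s(O_2)\ \text{ in }H .$$
This proves (b). ∎

**Bandwidth.** Assign to each node $u$ its gadget, the halves $L_h$ for the ends $h$ at $u$, and any anchors attached to these. Each node receives a bounded number of vertices, and adjacent vertices are assigned to equal or adjacent nodes. Listing the vertices node by node therefore turns a bounded-bandwidth ordering of $G$ into one of $H$ or $H^+$.

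## 5. Split graphs: proof of (c)

Call the following sets of ends *clauses*:

- the two ends of an edge;
- the three ends at an OR node;
- the blue end at an AND node together with either one of its red ends.

A set of at most $m$ ends meets every clause if and only if it is a legal orientation.

Form a clique on the $2m$ ends. For each clause $K$, add $2m$ new vertices, the *copies* of $K$, each with neighbourhood $K$ and threshold 1. For an end $h$, let $\tau(h)$ be the total number of copies adjacent to $h$. This is a split graph.

A legal orientation activates all copies and then all ends, so it is a target set. A reversal is a jump.

For the converse, each clause $K$ together with its copies is a fort. Indeed, a copy has no neighbour outside this set, and an end $h\in K$ has at most $(\tau(h)-2m)+(2m-1)<\tau(h)$.

Let $\pi$ fix every end and send the copies of each clause $K$ to one chosen member of $K$. If $S$ is a target set with $|S|\le m$, then $\pi(S)$ meets every clause. So $\pi(S)$ is a legal orientation, $|S|=m$, and $\pi$ is injective on $S$. If two such sets differ by a jump, their images share at least $m-1$ ends, and so differ by at most one reversal.

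Hence $O_1$ and $O_2$ are minimum target sets, and $O_1\sim O_2$ exactly when $O_1$ can be turned into $O_2$ by legal reversals. This completes the proof of Theorem 1. ∎

## 6. The polynomial cases

Both algorithms of [1] follow from one lemma.

**Lemma 6.** *Let $X,Y$ be target sets of equal size in an $n$-vertex graph $H$. If $H-(X\cap Y)$ is a forest, then $X\sim Y$, and a sequence of at most $n^2$ jumps can be found in polynomial time.*

*Proof.* Fix $W=X\cap Y$ and root each tree of $H-W$. Jumps are reversible, so we may modify both $X$ and $Y$ until they agree. The tokens on $W$ will not move.

Let $x$ be a deepest vertex of $X\triangle Y$, say $x\in X$. If $X-x$ is a target set, jump $x$ to any vertex of $Y\setminus X$.

Otherwise some connected fort misses $X-x$, since the components of a fort are forts. Let $F$ be any such fort. It contains $x$ and avoids $W$, so it is a subtree of $H-W$. It also contains some $y\in Y$. Then $y\in Y\setminus X$, so $y$ is no deeper than $x$. The path from $x$ to $y$ in $F$ must therefore pass through the parent $x^+$ of $x$. Thus $x^+$ exists, is not in $X$, and lies in every such $F$. By Fact 2, we may jump $x$ to $x^+$.

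In both cases $\sum_{z\in X\triangle Y}(1+\operatorname{depth}z)$ decreases. Initially this sum is at most $n^2$. ∎

**Corollary 7** (Ohsaka [1]). *In a tree, any two target sets of equal size are reconfigurable, and a sequence can be found in polynomial time.*

Call a cycle *rigid* if its number of threshold-2 vertices is even and at least 4.

**Theorem 8** (Ohsaka [1]). *Let $H$ have maximum degree 2, and let $X,Y$ be target sets of size $k$. Then $X\not\sim Y$ if and only if $X$ and $Y$ are minimum and differ on some rigid cycle. In polynomial time one can decide this, and find a jump sequence when one exists.*

*Proof.* If a cycle has no threshold-2 vertex, raise one of its thresholds to 2. Its only fort is still the whole cycle, so the target sets do not change.

Cut every component at its threshold-2 vertices into *segments*, with each such vertex belonging to the segments on both sides. A cycle with only one such vertex is a single segment. Every segment is a fort. Every fort contains a segment, because it contains all neighbours of its threshold-1 vertices and a neighbour of each of its threshold-2 vertices. So the target sets are the sets meeting all segments.

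A vertex lies in at most two segments. Hence a component with $t$ segments needs $\lceil t/2\rceil$ tokens, and pairing consecutive segments shows that this many suffice. In particular, we can test whether $X$ is minimum. On a cycle with threshold-2 vertices $w_i$ ($i\in\mathbb Z_t$) in cyclic order, each set
$$Z_j=\{w_j,w_{j+2},\dots\}\qquad(\lceil t/2\rceil\text{ terms})$$
is a minimum target set.

*The obstruction.* In a minimum target set of a rigid cycle, each token meets two segments and no segment is met twice. So the set is $Z_0$ or $Z_1$, and these are more than one jump apart. If $X$ is minimum, every set reachable from it is minimum on each component. The tokens on rigid cycles therefore never move. This proves the "if" direction.

*The converse.* If $X$ and $Y$ are minimum, assume they agree on the rigid cycles, and call those cycles *skipped*. Otherwise no cycle is skipped. By Lemma 6, it suffices to move $X$, and likewise $Y$, to a target set containing $w_0$ on every cycle that is not skipped.

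On each cycle with no token on a threshold-2 vertex, jump one token to a threshold-2 vertex of its segment. Now every cycle has a token on some $w_j$. Let $Z$ be a minimum target set of $H$ that equals the corresponding $Z_j$ on each cycle. By Lemma 6, we can move to a $k$-element superset of $Z$.

Take a cycle that is not skipped, on which $Z$ equals $Z_j$. If $w_{j-1}$ is vacant, then $t$ is even, since $w_{j-1}\in Z_j$ for odd $t$. So either $t=2$ or $k>|Z|$. If $t=2$, jump the token on $w_j$ to $w_{j-1}$. Otherwise jump a token outside $Z$ to $w_{j-1}$. Either jump gives a target set.

Now $w_{j-1}$ is occupied. Redefine $Z$ to equal $Z_{j-1}$ on this cycle. The current set shares a vertex with the new $Z$ on every cycle, so Lemma 6 takes us to a $k$-element superset of the new $Z$. After at most $n$ such rounds in total, $j=0$ on every cycle that is not skipped. All steps take polynomial time. ∎
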